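# A short proof that tight links touch themselves

Claude

*Autonomous unpublished manuscript*

**Abstract.** Durumeric proved that the thickness of a local minimizer of ropelength is half its doubly critical self-distance. His theorem holds in those dimensions, including three, in which the solutions of the Markov–Dubins problem have a certain form. We give a short proof, valid in every dimension, which uses one explicit variation, linear algebra and an elementary differential equation. It also shows that every component of the link takes part in a self-contact.

## 1. The result

A *link* is a union $K\subset\mathbb R^n$, $n\ge2$, of finitely many disjoint $C^{1,1}$ simple closed curves. Thus the unit tangent $T$ of each component is a Lipschitz function of arclength. Write $\ell(K)$ for the length of $K$ and $\kappa(K)=\operatorname{ess\,sup}|T'|$ for its maximal curvature.

The *thickness* $\operatorname{NIR}(K)$ is the supremum of the radii $r$ for which the open normal discs of radius $r$ at distinct points of $K$ are disjoint. A chord joining two distinct points of $K$ is *doubly critical* if it is normal to $K$ at both ends, and $\operatorname{DCSD}(K)$ is the infimum of the lengths of such chords. These quantities are related by the standard thickness formula [LSDR, CKS, D1]:

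$$
\operatorname{NIR}(K)=\min\Big\{\frac1{\kappa(K)},\ \frac12\operatorname{DCSD}(K)\Big\}>0. \tag{1}
$$

A doubly critical chord of length exactly $2\operatorname{NIR}(K)$ is called a *strut*. It marks a place where the tube around $K$ touches itself.

The *ropelength* of $K$ is $\ell(K)/\operatorname{NIR}(K)$. The link is a *relative minimum* if no link sufficiently $C^1$-close to it has smaller ropelength. Such nearby links are automatically isotopic to $K$.

> **Theorem.** Let $n\ge2$, and let the link $K\subset\mathbb R^n$ be a relative minimum of ropelength. Then every component of $K$ contains an endpoint of a strut. In particular,
> $$\operatorname{NIR}(K)=\tfrac12\operatorname{DCSD}(K).$$

### Previous results

Durumeric [D3, Theorem 1] proved the equality $\operatorname{NIR}=\frac12\operatorname{DCSD}$ under two hypotheses on $n$. They concern the Markov–Dubins problem, which asks for the shortest arcs of curvature at most $1$ with prescribed endpoints and end tangents:

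1. Every minimizer in $\mathbb R^n$ is either a smooth curve with curvature $1$ and positive torsion, or a $C^1$ concatenation of finitely many unit circular arcs and a line segment.
2. No concatenation of three unit circular arcs with middle arc shorter than $\pi$ is a minimizer.

For $n=3$ these follow from a theorem of Sussmann [S], which rests on Pontryagin's maximum principle. The proof in [D3] refers the case of nonconstant curvature to a separate paper [D2]. It then shows that short subarcs are Markov–Dubins minimizers, and excludes the smooth and the piecewise circular types by different arguments.

Two later works are closely related. Cantarella, Fu, Kusner and Sullivan [CFKS] characterize ropelength-critical links in $\mathbb R^3$, using Clarke's theorem on min-functions and an infinite-dimensional Kuhn–Tucker theorem. They classify strut-free critical arcs under an additional regularity hypothesis, called regulated kinks. Moser [M] describes the arcs in $\mathbb R^n$ that minimize maximal curvature for given length and end data, by a penalized $L^p$ approximation with $p\to\infty$. This gives another route to Sussmann's classification.

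### What is new

The Theorem contains Theorem 1 and Corollary 1 of [D3]. It has no hypothesis on the dimension, assumes no regularity beyond $C^{1,1}$, and gives a strut on each component.

The main contribution is the proof. It uses no Markov–Dubins theory, optimal control, nonsmooth analysis or approximation, and it does not distinguish constant from nonconstant curvature. Its only input from the theory of thickness is (1), which [D3] also takes as known. For completeness, (1) is proved in the appendix.

The new ingredient is the variation in Step 1. We perturb the tangent direction and adjust the speed so as to preserve the curvature bound to first order. Thanks to the inequality $x\le\frac12(1+x^2)$, the adjustment can be chosen *linear* in the perturbation. The variation is then admissible with both signs, and the Euler–Lagrange equation follows by linear algebra.

That equation is itself known. It is the strut-free balance equation of [CFKS], where our $\varphi$ is the kink tension function, and it also appears in [M]. The conservation law and the integral identity in Step 3 likewise have counterparts in [CFKS].

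## 2. Proof of the Theorem

Scale so that $\operatorname{NIR}(K)=1$. By (1), the curvature of $K$ is at most $1$, and every doubly critical chord has length at least $2$. Suppose that some component $K_0$ contains no endpoint of a strut. We will show that $K_0$ contains a unit semicircle. The diameter of that semicircle is a strut, which is a contradiction.

Let $\gamma:\mathbb R\to K_0$ be an arclength parametrization with period $L=\ell(K_0)$, and let $T=\gamma'$. Integrals without limits are taken over one period. We have

$$
|T|=1,\qquad |T'|\le1\ \text{ a.e.},\qquad \int T=0 .
$$

### Step 1. A two-sided variation

For a smooth $L$-periodic map $W:\mathbb R\to\mathbb R^n$, define the bounded measurable functions

$$
f=T'\cdot W'-2\,T\cdot W,\qquad X=W+fT .
$$

Both depend linearly on $W$. We claim that

$$
\int X=0\quad\Longrightarrow\quad\int T\cdot X=0. \tag{2}
$$

Assume $\int X=0$. For small $\varepsilon$ of either sign, put

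$$
\rho=1+\varepsilon f,\qquad U=T+\varepsilon W-\varepsilon^2c,\qquad\text{where } c=\frac{\int fW}{\int\rho}\in\mathbb R^n .
$$

The vector $c$ stays bounded as $\varepsilon\to0$, and it is chosen so that $\int\rho\,U=\int T+\varepsilon\int X=0$. Hence

$$
\gamma_\varepsilon(s)=\gamma(0)+\int_0^s\rho\,U
$$

is a closed curve. Let $K_\varepsilon$ be obtained from $K$ by replacing $K_0$ with this curve. All error terms below are uniform in $s\in[0,L]$, outside a null set.

The curve $\gamma_\varepsilon$ has speed $\rho|U|=1+O(\varepsilon)$, so its arclength is a bi-Lipschitz function of $s$ equal to $s+O(\varepsilon)$. Its unit tangent $U/|U|=T+O(\varepsilon)$ is Lipschitz. Therefore, once reparametrized with constant speed on $\mathbb R/L\mathbb Z$, it is a $C^{1,1}$ curve that tends to $\gamma$ in $C^1$. Since embeddings are $C^1$-open, $K_\varepsilon$ is a link for small $\varepsilon$.

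*Length.* Since $\rho|U|=1+\varepsilon(f+T\cdot W)+O(\varepsilon^2)$,

$$
\ell(K_\varepsilon)=\ell(K)+\varepsilon\int T\cdot X+O(\varepsilon^2).
$$

*Curvature.* Almost everywhere, the curvature of $\gamma_\varepsilon$ is

$$
\frac{|(U/|U|)'|}{\rho|U|}\le\frac{|U'|}{\rho|U|^2}.
$$

Using $|T'|\le1$ for the numerator and the definition of $f$ for the denominator, we get

$$
\begin{aligned}
|U'|&\le\tfrac12\big(1+|U'|^2\big)\le1+\varepsilon\,T'\cdot W'+O(\varepsilon^2),\\
\rho|U|^2&=1+\varepsilon(f+2\,T\cdot W)+O(\varepsilon^2)=1+\varepsilon\,T'\cdot W'+O(\varepsilon^2).
\end{aligned}
$$

Thus $\kappa(K_\varepsilon)\le1+O(\varepsilon^2)$.

*Doubly critical chords.* We have $\operatorname{DCSD}(K_\varepsilon)\ge2$ for small $\varepsilon$. Otherwise, along a sequence $\varepsilon\to0$, the links $K_\varepsilon$ have doubly critical chords shorter than $2$. Each such chord has an endpoint on $\gamma_\varepsilon$, because the other components have not moved. If both endpoints lie on $\gamma_\varepsilon$, they are at least $1/2$ apart along it. Indeed, the curvature is at most $2$, so on a shorter arc the tangent turns by less than $\pi/2$ and the chord cannot be normal. A subsequence of these chords therefore converges to a doubly critical chord of $K$, with distinct endpoints, of length at most $2$. This is a strut with an endpoint on $K_0$, contrary to our assumption.

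Now (1) gives $\operatorname{NIR}(K_\varepsilon)\ge1-O(\varepsilon^2)$. Since $K$ is a relative minimum,

$$
\ell(K)\le\frac{\ell(K_\varepsilon)}{\operatorname{NIR}(K_\varepsilon)}\le\ell(K)+\varepsilon\int T\cdot X+O(\varepsilon^2).
$$

This holds for both signs of $\varepsilon$, which proves (2).

### Step 2. The Euler–Lagrange equation

By (2), the linear functional $W\mapsto\int T\cdot X$ vanishes on the kernel of the linear map $W\mapsto\int X\in\mathbb R^n$, so it factors through that map. Hence there is a vector $a\in\mathbb R^n$ such that $\int(T-a)\cdot X=0$ for every $W$. Put

$$
\varphi=1-a\cdot T .
$$

Substituting the definition of $X$ gives

$$
\int\Big(\varphi\,T'\cdot W'+(T-a-2\varphi T)\cdot W\Big)=0\qquad\text{for every }W.
$$

In other words, in the sense of distributions,

$$
(\varphi T')'=T-a-2\varphi T. \tag{3}
$$

The right side is continuous, so $\varphi T'$ agrees almost everywhere with a $C^1$ function.

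### Step 3. The semicircle

The function $\varphi$ is continuous and periodic, and it has mean $1$ because $\int T=0$. Shift the parameter so that $\varphi$ attains its maximum at $0$. Then $\varphi(0)\ge1$. Let $I\subset\mathbb R$ be the largest open interval containing $0$ on which $\varphi>0$.

On $I$, the derivative $T'=(\varphi T')/\varphi$ has a continuous representative. So $T$ and $\varphi$ are $C^1$ there, and the same formula then shows that $T$ is $C^2$. Take the inner product of (3) with $T$, using $T\cdot T'=0$ and $T\cdot T''=-|T'|^2$. The result is $-\varphi|T'|^2=-\varphi$. Hence $T$ and $T'$ are orthonormal on $I$. Let

$$
b=a-(a\cdot T)\,T-(a\cdot T')\,T'
$$

be the part of $a$ orthogonal to both. Since $\varphi'=-a\cdot T'$, equation (3) becomes

$$
T''+T=-\frac b\varphi,\qquad\text{and so}\qquad a\cdot(T''+T)=-\frac{|b|^2}{\varphi}. \tag{4}
$$

We claim that $b=0$ on $I$.

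* If $I=\mathbb R$, integrate the second equation in (4) over a period. Since $\int T''=\int T=0$, we get $\int|b|^2/\varphi=0$, so $b=0$.

* If $I\ne\mathbb R$, differentiate $|b|^2=|a|^2-(a\cdot T)^2-(a\cdot T')^2$ and use (4):
$$
\big(|b|^2\big)'=2\varphi'\;a\cdot(T''+T)=-\frac{2\varphi'}{\varphi}\,|b|^2 .
$$
So $\varphi^2|b|^2$ is constant on $I$. The constant is zero, because $|b|\le|a|$ and $\varphi\to0$ at a finite endpoint of $I$. Again $b=0$.

Therefore $T''=-T$ on $I$. As $\varphi'(0)=0$, it follows that for $s\in I$

$$
T(s)=T(0)\cos s+T'(0)\sin s,\qquad \varphi(s)=1+\big(\varphi(0)-1\big)\cos s .
$$

In particular $\varphi\ge1$ on $I\cap[-\frac\pi2,\frac\pi2]$. Since $\varphi$ vanishes at any finite endpoint of $I$, this forces $[-\frac\pi2,\frac\pi2]\subset I$. So $\gamma$ traces a unit semicircle on this interval.

The chord $\gamma(\frac\pi2)-\gamma(-\frac\pi2)=2T(0)$ has length $2$ and is normal to $T(\pm\frac\pi2)=\pm T'(0)$. It is a strut with its endpoints on $K_0$. This contradiction proves the Theorem. $\qquad\blacksquare$

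## Appendix. The thickness formula

Formula (1) is known. The following proof is a version for curves of the usual argument; compare [LSDR, D1]. Put $R=1/\kappa(K)$, and let $\gamma$ denote an arclength parametrization of whichever component is under discussion.

**Positivity.** As in Step 1, the ends of a doubly critical chord either lie on different components or are at least $R$ apart along one component. By compactness, $\operatorname{DCSD}(K)>0$.

**Upper bound.** The normal spaces at the ends of a doubly critical chord meet at its midpoint, so $\operatorname{NIR}(K)\le\frac12\operatorname{DCSD}(K)$.

Next suppose that $T'(s)$ exists and equals $kN$, with $k>0$ and $|N|=1$. For $t\neq s$ near $s$, the point

$$
\gamma(s)+\frac{(\gamma(t)-\gamma(s))\cdot T(t)}{N\cdot T(t)}\,N
$$

lies in the normal spaces at both $\gamma(s)$ and $\gamma(t)$. It tends to $\gamma(s)+N/k$ as $t\to s$. Hence $\operatorname{NIR}(K)\le1/k$, and taking the infimum over $s$ gives $\operatorname{NIR}(K)\le R$.

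**Lower bound.** It suffices to show that $\operatorname{NIR}(K)<r<R$ implies $\operatorname{DCSD}(K)\le2r$.

Call $p\in K$ a *foot* of $x\in\mathbb R^n$ if $x-p$ is normal to $K$ at $p$ and $|x-p|\le r$. At arclength distance less than $R-r$ from a foot we have $|\gamma-x|<R$, and so

$$
\big(\tfrac12|\gamma-x|^2\big)''=1+(\gamma-x)\cdot T'>0\quad\text{a.e.}
$$

Thus each foot is a strict local minimum of the distance from $x$, and distinct feet on one component are at least $R-r$ apart along it. The triples $(x,p,q)$, where $p\ne q$ are feet of $x$, therefore form a compact set. It is nonempty because $r>\operatorname{NIR}(K)$. Choose a triple that minimizes $m=\max\{|x-p|,|x-q|\}$.

Suppose that $x$ is not the midpoint of $pq$. Take small disjoint closed arcs centered at $p$ and $q$, on which $p$ and $q$ are the unique points nearest to $x$. Move $x$ slightly toward the midpoint, to a point $x'$. By convexity, $|x'-p|<m$ and $|x'-q|<m$. If the move is small enough, the points nearest to $x'$ on the two arcs are interior points. They are then distinct feet of $x'$ at distances less than $m$, contrary to the choice of the triple.

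So $x$ is the midpoint of $pq$, and $pq$ is a doubly critical chord of length at most $2r$. $\qquad\blacksquare$
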